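\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Symplectic cohomology under long deformations]{Invariance of symplectic cohomology\\ under long deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
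Benedetti and Ritter showed that a sufficiently short deformation of a convex symplectic manifold changes its symplectic cohomology only by a twist of the coefficients. We remove the shortness assumption. If the deformation is affine in its parameter, their isomorphism holds at every time, for suitable Floer data. For an arbitrary deformation it holds, over the algebraic closure of the Novikov field, at every time at which no class of Chern number zero has lost its area; divergent twisted counts are summed by analytic continuation. At the remaining times the twisted group can depend on the Floer data and the isomorphism can fail. With universal coefficients, symplectic cohomology is invariant under every deformation.
\end{abstract}
\maketitle

\section{Introduction}

Symplectic cohomology is the Floer cohomology of a symplectic manifold with a conical end, taken in the limit of Hamiltonians of large slope \cite{V}. For Liouville manifolds it does not change under deformations, by Moser's argument. Many spaces of interest, such as resolutions of singularities, negative line bundles and magnetic disc bundles over surfaces, are exact only at infinity. For these the class of the symplectic form can move, and the invariant can move with it. For instance, it is non-zero for $T^*S^2$, but vanishes once the zero section is given non-zero area \cite{R1}.

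Quantum cohomology suggests what to expect. Gromov--Witten invariants are constant along any deformation, so the quantum product at one end is obtained from the product at the other by changing the weights of the curves. We ask how far the same is true of symplectic cohomology.

A \textit{convex manifold} $(M,\omega,\theta)$ is an open symplectic manifold with a primitive $\theta$ at infinity whose Liouville field points outwards. Precise definitions are collected in Section \ref{s:def}. As in \cite{BR}, all convex manifolds are assumed to be weakly monotone. The group $SH^*(M,\omega)$ is a unital algebra over the Novikov field $\Lambda$ of a base field $\K$, and it receives a map $c^*$ from $H^*(M;\Lambda)$. Its operations count solutions $u$ of Floer equations with weight $T^{\int u^*\omega}$. Given a closed $2$-form $\beta$, the \textit{twisted} group $SH^*(M,\omega)_{\tau(\beta)}$ counts the same solutions with weight $T^{\int u^*(\omega+\beta)}$. These sums need not converge in $\Lambda$.

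\begin{theorem}[Benedetti--Ritter {\cite[Theorem 1.4]{BR}}]\label{t:BR}
Along a deformation $(M,\omega_s,\theta_s)$ of convex manifolds, for $s$ close enough to $0$ and suitable Floer data, the twisted sums converge and there is an isomorphism of unital $\Lambda$-algebras, commuting with $c^*$,
\begin{equation}\label{e:main}
SH^*(M,\omega_s)\cong SH^*(M,\omega_0)_{\tau(\omega_s-\omega_0)}.
\end{equation}
\end{theorem}

The theorem cannot simply be iterated, since each step uses different coefficients. The result of \cite{BR} on long deformations, their Corollary 1.6, therefore requires the transgressions of the $\omega_s$ to the loop space to stay on a single ray. None of our results needs this. The first concerns \textit{affine} deformations, in which the symplectic form on a fixed domain and the contact form on its boundary move along straight lines.

\begin{theorem}\label{t:affine}
For an affine deformation there are Floer data for $\omega_0$, with a tame almost complex structure, for which the twisted sums converge for every $s\in[0,1]$. For every such $s$, \eqref{e:main} holds as an isomorphism of unital $\Lambda$-algebras commuting with $c^*$.
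\end{theorem}

Thus the only limit on the size of the perturbation is that the segment consist of convex domains. For example, any compactly supported closed $\beta$ with $\|\beta\|_{C^0}<1$ in a compatible metric is allowed. In any deformation, the data at times $0$ and $s$ are joined by an affine deformation when $s$ is small, so this recovers Theorem \ref{t:BR}.

For a general deformation, call the time $s$ \textit{non-resonant} if for all $A\in H_2(M;\Z)$
\begin{equation}\label{e:nonres}
c_1(A)=\omega_s(A)=0\quad\Longrightarrow\quad \omega_{s'}(A)=0\ \text{ for all } s'\in[0,s].
\end{equation}
This holds, whatever the path, if $[\omega_s]$ avoids a fixed countable union of hyperplanes in
\[
V_c:=\operatorname{im}\big(H^2_c(M;\R)\to H^2(M;\R)\big),
\]
the space in which all these classes lie. If $[\omega_s]$ is real analytic in $s$, then all but countably many times are non-resonant. Let $\bL$ be an algebraic closure of $\Lambda$. Recall that $\bL=\Lambda$ when $\K$ is algebraically closed of characteristic zero. Our main theorem is the following.

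\begin{theorem}\label{t:main}
Let $(M,\omega_s,\theta_s)$ be any deformation of convex manifolds and let $s$ be non-resonant. Then the right-hand side of \eqref{e:main} is defined over $\bL$ by analytic continuation (Definition \ref{d:cont}), and \eqref{e:main} holds as an isomorphism of unital $\bL$-algebras commuting with $c^*$. The same isomorphism holds for the usual twisted group, computed from any Floer data for which it converges.
\end{theorem}

Behind this lies a statement with no condition on the deformation at all, Theorem \ref{t:universal}. If the coefficients record the homology classes of the solutions, then the symplectic cohomologies of all the $\omega_s$ arise from one algebra by extension of scalars. The structure constants of that algebra are algebraic over the series which converge along the entire deformation.

It is natural to hope that \eqref{e:main} holds at every time, as soon as its right-hand side converges. This is false.

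\begin{proposition}\label{p:counter}
There is an affine deformation of $D^*S^2$, whose only resonant time is $s=1$, with two convergent choices of Floer data such that $SH^*(M,\omega_0)_{\tau(\omega_1-\omega_0)}$ is zero for the first and non-zero for the second. For the first choice, \eqref{e:main} fails at $s=1$.
\end{proposition}

So non-resonance cannot be dropped from Theorem \ref{t:main}, and the choice of data in Theorem \ref{t:affine} matters. One case is not settled here: at a resonant time of a non-affine deformation, we do not know whether \textit{some} choice of data gives \eqref{e:main}. In particular, we do not know whether two Liouville domains joined by a non-exact deformation have the same untwisted symplectic cohomology.

The proofs rest on two ingredients. The first is an energy estimate (Theorem \ref{t:energy}). It says that Floer trajectories of a Hamiltonian which is slow in the interior have their energy controlled by \textit{every} symplectic form in a compact family taming $J$, and not only by nearby ones. This gives Theorem \ref{t:affine}. The second is a tube theorem for quotients of Novikov series (Theorem \ref{t:tube}): if such a quotient can be continued along a path, then it extends to the convex hull of the path. We apply it to a complete set of invariants of the algebra $SH^*$. The isomorphisms obtained in this way are not claimed to be canonical.

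\begin{remark}
Our estimate sharpens \cite[Theorem 4.8]{BR}, which has a precursor in L\^e--Ono \cite{LO}. Keeping $J$ fixed while the areas vary is Fukaya's trick \cite{Fu}. Novikov rings with several finiteness conditions were used by Zhang \cite{Z}, for small perturbations on closed manifolds, and by McLean \cite{McL}. Sun \cite{Su} recently compared symplectic cohomology with support for two forms taming a common $J$. He assumes the forms to be aspherical with comparable areas of discs, so that no twist appears. The first deformation theorem of the type \eqref{e:main}, for a Liouville starting point, is Ritter's \cite{R1}.

Groman--Merry \cite{GM} assemble the symplectic cohomologies of the magnetic forms on $T^*N$ into a sheaf over $H^2(N)$, identify them with twisted groups of the exact form, and note that their construction works for other conical ends. They allow forms which are non-exact at infinity, and we do not. One expects the generic rank in such a family to be constant. The further content of Theorem \ref{t:universal} is that the algebra extends over the convex hull of the path and has no monodromy.
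\end{remark}

\subsection{Applications}
The following consequences do not mention analytic continuation.

\begin{corollary}\label{c:app}
Let $(M,\omega_s,\theta_s)$ be any deformation for which $s=1$ is non-resonant.
\begin{enumerate}
\item If $\omega_0$ is exact, then $SH^*(M,\omega_1)\cong SH^*(M,\omega_0)_{\tau(\omega_1)}$ as algebras over $\bL$.
\item If $[\omega_1]=[\omega_0]$, then $SH^*(M,\omega_1)\cong SH^*(M,\omega_0)$ as algebras over $\bL$.
\item If the reversed deformation also ends at a non-resonant time, then $SH^*(M,\omega_0)$ and $SH^*(M,\omega_1)$ have equal dimension in each degree and free homotopy class. In particular, one vanishes if and only if the other does.
\end{enumerate}
\end{corollary}

Moser's argument is not available in (2), since the class may move at intermediate times. On closed manifolds, cohomologous deformation equivalent forms need not be isotopic, by McDuff \cite{McD} and Smith--Ward \cite{SW}.

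\subsection{Structure of the paper}
Section \ref{s:def} fixes definitions and states Theorem \ref{t:universal}. Section \ref{s:normal} puts deformations in a normal form, and Section \ref{s:floer} contains the Floer theory. The invariance theorems are proved in Section \ref{s:inv}, and Proposition \ref{p:counter} in Section \ref{s:sphere}. The two appendices contain the algebra and use no Floer theory.

\section{Deformations and coefficients: precise definitions}\label{s:def}

Let $M$ be connected of dimension $2n$. Following \cite[Section 2]{BR}, $(M,\omega,\theta)$ is \textit{convex} if there is a proper function $h$, bounded below, such that on $\{h\geq0\}$ we have $\omega=d\theta$ and the Liouville field $Z$ of $\theta$ satisfies $dh(Z)>0$. In a \textit{deformation} these data depend smoothly on $s\in[0,1]$, with $h$ proper on $[0,1]\times M$. The set $D=\{h\leq0\}$, with the contact form $\alpha=\theta|_\Sigma$ on $\Sigma=\partial D$, is a \textit{convex domain}. Symplectic cohomology depends only on its completion, up to isomorphism \cite[Theorem 1.1]{BR}. The sets $\{h_s\leq0\}$ are isotopic, so we may regard any deformation as a family $(D,\omega_s,\alpha_s)$ on a fixed $D$. The class $c_1$ is independent of $s$.

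\begin{definition}
A deformation is \textit{affine} if $(\omega_s,\alpha_s)=(1-s)(\omega_0,\alpha_0)+s(\omega_1,\alpha_1)$.
\end{definition}

The Novikov field is $\Lambda=\{\sum a_iT^{r_i}: a_i\in\K,\ r_i\in\R,\ r_i\to\infty\}$. Let $\Gamma$ be a lattice and $V=\operatorname{Hom}(\Gamma,\R)$. A formal series $\sum_{A\in\Gamma}a_Az^A$ over $\K$ \textit{converges at} $p\in V$ if, for each $C$, only finitely many $A$ have $a_A\neq0$ and $p(A)\leq C$. For non-empty $U\subset V$, let $\OO_U$ be the ring of series converging at all points of $U$. It does not change when $U$ is replaced by its convex hull. It is an integral domain, because the leading parts with respect to any $p\in U$ lie in $\K[\Gamma]$ and multiply. Let $\FF_U$ be its field of fractions and $\bF_U$ an algebraic closure. Note that $\FF_U\subset\FF_{U'}$ for $U'\subset U$. There is a homomorphism
\[
\mathrm{ev}_p:\OO_p\to\Lambda,\qquad z^A\mapsto T^{p(A)}.
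\]
Call $p$ \textit{generic} if it is injective on $\Gamma$. Then $\OO_p=\FF_p$ and $\mathrm{ev}_p$ is an embedding of fields.

Now let $\Gamma$ be a torsion-free quotient of $H_2(M;\Z)$, so that $V\subset H^2(M;\R)$. Fix a $\Gamma$-valued singular cocycle inducing the quotient map. The differential, continuation maps, product and $c^*$ count maps $u$ from a punctured sphere, with one output orbit $x$ and at most two input orbits $y_j$. For $c^*$ we use the description by planes meeting a Morse cycle \cite{R2}. Evaluating the cocycle on $u$ gives an element $[u]\in\Gamma$, which is homotopy invariant and additive under gluing. If $\omega$ is a closed form and $p=[\omega]+\lambda c_1$ lies in $V$, then
\begin{equation}\label{e:class}
p([u])=\int u^*\omega+\tfrac{\lambda}{2}\operatorname{ind}(u)+\kappa(x)-\sum_j\kappa(y_j)
\end{equation}
for a real function $\kappa$ on the orbits. Indeed, cohomologous cocycles give values differing by boundary terms, and so do $2c_1$ and the Fredholm index.

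Let $\omega$ be the symplectic form, and count rigid solutions with weight $z^{[u]}$. By \eqref{e:class} and Gromov compactness the counts lie in $\OO_p$. For a field $k$ with a homomorphism $\OO_p\to k$, the usual construction then gives an algebra $SH^*(M,\omega;k)$, independent of the Floer data. By \eqref{e:class}, rescaling the generators turns the weights $T^{p([u])}$ into the weights $T^{\int u^*\omega}$, and also into those of \cite{BR}. The only trace of $\lambda$ on cohomology is a factor $T^{\lambda d/2}$ in $c^*$ on $H^d(M)$, which we always divide out. Hence $\mathrm{ev}_p$ yields $SH^*(M,\omega)$.

From now on an \textit{algebra} over $k$ includes the map $c^*$ from $H^*(M;\K)\otimes k$, and the decomposition by free homotopy class and by degree (modulo $2$, or in $\Z$ if $c_1=0$). Isomorphisms must respect all of these. They are then unital, since the unit is $c^*(1)$.

Floer data for $\omega_0$ \textit{converge} for the twist $\tau(\omega_s-\omega_0)$ if, for each of the above operations and each $C$, only finitely many rigid solutions with given asymptotics have $\int u^*\omega_s\leq C$. We now define the twisted group without assuming this. Let $s$ be non-resonant and put
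\begin{equation}\label{e:gamma}
\Gamma=H_2(M;\Z)/(\ker[\omega_s]\cap\ker c_1),\qquad p_{s'}=[\omega_{s'}]+\lambda c_1 .
\end{equation}
By \eqref{e:nonres}, $p_{s'}\in V$ for all $s'\leq s$. Fix $\lambda$ so that $p_s$ is generic, which excludes only countably many values. Let $\FF=\FF_{\{p_0,p_s\}}$ and let $\bF$ be its algebraic closure in $\bF_{p_0}$.

\begin{definition}\label{d:cont}
Suppose that $SH^*(M,\omega_0;\bF_{p_0})\cong\cS'\otimes_{\bF}\bF_{p_0}$ for an algebra $\cS'$ over $\bF$. Choose $j:\bF\to\bL$ extending $\mathrm{ev}_{p_s}$. The twisted group \textit{defined by analytic continuation} is $\cS'\otimes_j\bL$.
\end{definition}

This uses only the Floer theory of $\omega_0$ and the class $[\omega_s]$, and not the path. Theorem \ref{t:main} includes the assertions that $\cS'$ exists and that the choices do not matter. It will follow from the next result, which applies to every deformation, for instance with $V=V_c$ and $\lambda=0$.

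\begin{theorem}\label{t:universal}
Let $(M,\omega_s,\theta_s)$ be any deformation. Choose $\Gamma$ and $\lambda$ such that $V\subset V_c+\R c_1$ and $p_s:=[\omega_s]+\lambda c_1\in V$ for all $s$. Let $P=\{p_s:s\in[0,1]\}$. Then there is an algebra $\cS$ over $\bF_P$ such that
\[
SH^*(M,\omega_s;\bF_{p_s})\cong\cS\otimes_{\bF_P}\bF_{p_s}
\]
for every $s\in[0,1]$ and every embedding $\bF_P\to\bF_{p_s}$ extending $\FF_P\subset\FF_{p_s}$.
\end{theorem}

\section{Convex manifolds and their deformations: a normal form}\label{s:normal}

By \cite[Proposition 3.9]{BR}, every deformation is isomorphic to a compactly supported one. That proof uses Gray stability, which does not preserve affine families, so we need another construction.

\begin{lemma}\label{l:normal}
Let $(D,\omega_s,\alpha_s)$ be a deformation and $W=D\cup(\Sigma\times[0,\infty))$. There is a family of symplectic forms $\tilde\omega_s$ on $W$, equal to $d(e^r\alpha_0)$ outside a fixed compact set, such that $(W,\tilde\omega_s,e^r\alpha_0)$ is isomorphic to the completion of $(D,\omega_s,\alpha_s)$ by a map which is the identity on $D$ minus a collar. If the deformation is affine, so is $\tilde\omega_s$.
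\end{lemma}

\begin{proof}
Fix a collar $\Sigma\times(-1,0]\subset D$. A path $a(r)$ of $1$-forms on $\Sigma$ defines a $2$-form $da=dr\wedge\dot a+d_\Sigma a$, which is positively symplectic exactly when
\begin{equation}\label{e:collar}
\dot a\wedge(d_\Sigma a)^{n-1}>0 .
\end{equation}
On the collar $\omega_s=da_s$, where $a_s(r)=\alpha_s+\int_0^r\iota_{\partial_r}\omega_s\,dr$. Given $\delta>0$, choose functions $\varphi,\rho$ with values in $[0,1]$, both equal to $1$ near $r=0$, with $\varphi=0$ for $r\leq-\delta$, $|r\varphi'|\leq\delta$, $\rho=0$ for large $r$, and $|\rho'|\leq\delta$. Set
\[
\tilde a_s=(1-\varphi)a_s+\varphi\, e^r\alpha_s\quad(r\leq0),\qquad \tilde a_s=e^r\alpha_{s\rho(r)}\quad(r\geq0).
\]
Let $\tilde\omega_s=d\tilde a_s$, extended by $\omega_s$ over the rest of $D$. This is affine in $s$ if $(\omega_s,\alpha_s)$ is.

On $[-\delta,0]$ we have $a_s-e^r\alpha_s=O(|r|)$. Hence
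\[
\dot{\tilde a}_s=(1-\varphi)\dot a_s(0)+\varphi\alpha_s+O(\delta),\qquad d_\Sigma\tilde a_s=d\alpha_s+O(\delta).
\]
Both $\dot a_s(0)$ and $\alpha_s$ have positive product with $(d\alpha_s)^{n-1}$, so \eqref{e:collar} holds for small $\delta$. For $r\geq0$ it holds because $\dot{\tilde a}_s=e^r(\alpha_{s\rho}+O(\delta))$.

Each $\tilde a_s(r)$ with $r\geq-\delta$ is a positive contact form. So the Liouville field of $\tilde a_s$ crosses these levels outwards, and it equals $\partial_r$ at infinity. Thus $W$ is the completion of $D\setminus\{r>-\delta\}$ with respect to $(\omega_s,a_s)$. So is the completion of $D$.
\end{proof}

We rename $W$ as $M$ and $\tilde\omega_s$ as $\omega_s$. After rescaling $e^r$ and $\alpha_0$, all $\omega_s$ equal $d(R\alpha)$ near $\{R\geq1\}$, where $R$ is the radial coordinate. Call symplectic forms with this property \textit{standard}, and write $M_a=M\setminus\{R>a\}$. An almost complex structure is \textit{admissible} if on $\{R\geq1\}$ it is compatible with $d(R\alpha)$ and of contact type.

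\begin{lemma}\label{l:cotame}
The members of an affine family of standard symplectic forms tame a common admissible $J$.
\end{lemma}

\begin{proof}
If the segment between two symplectic forms on a vector space consists of symplectic forms, then the space of complex structures tamed by both is non-empty and contractible \cite[Propositions 1.1 and 1.2]{MNW}. Taming is an open condition. So, as in the proof of \cite[Theorem D]{MNW}, a structure of contact type on $\{R\geq1\}$ extends to a global $J$ tamed by $\omega_0$ and $\omega_1$, hence by each $\omega_s$.
\end{proof}

\section{Symplectic cohomology for a family of taming forms}\label{s:floer}

\subsection{Slow Hamiltonians}
Let $\PP$ be a $C^\infty$-compact set of standard symplectic forms, all taming an admissible $J$. Fix a $J$-invariant metric equal to $d(R\alpha)(\cdot,J\cdot)$ on $\{R\geq1\}$. There is $c_0>0$ with
\[
\omega(v,Jv)\geq c_0|v|^2\qquad\text{for all }\omega\in\PP,\ v\in TM.
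\]
Fix a Morse function $f$ on $M$ with $f=R$ on $\{R\geq2\}$ and $f<2$ elsewhere. By an isotopy we arrange that its critical points lie in $\{1<R<2\}$.

\begin{definition}
A Hamiltonian $H:S^1\times M\to\R$ is \textit{$\epsilon$-slow} if it is linear in $R$ at infinity, with a positive slope which is not a Reeb period, and
\[
|dH_t-\epsilon\,df|\leq\epsilon^2|df|\quad\text{on }M_4 .
\]
\end{definition}

Fix such an $H$ and a form $\omega'\in\PP$. Define vector fields by $\omega'(\cdot,X_t)=dH_t$ and $\omega'(\cdot,Y)=df$. In this section $C$ denotes constants depending only on $\PP$, $J$, $f$ and the metric. Thus
\begin{equation}\label{e:XY}
|X_t-\epsilon Y|\leq C\epsilon^2|Y|\quad\text{on }M_4 .
\end{equation}
For a loop $\gamma:S^1=\R/\Z\to M$, put $F(\gamma)=\|\dot\gamma-X_t(\gamma)\|_{L^2}$.

\begin{lemma}\label{l:loop}
Let $\mu$ be a $1$-form supported in $M_3$. There is a constant $C_\mu$ such that, for all small $\epsilon$ and all loops $\gamma$ in $M$,
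\[
\Big|\int_\gamma\mu\Big|\leq C_\mu F(\gamma)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma$ meets $M_3$. Let $L$ be the $L^2$-norm of $\dot\gamma$ over $\gamma^{-1}(M_4)$, and let $\delta$ be the distance from $M_3$ to $\partial M_4$. We show that $L\leq2F(\gamma)$ and that $|\int_\gamma\mu|$ is bounded by a multiple of $L^2$.

Suppose that $\gamma$ leaves $M_4$. Then $L\geq\delta$ and $L\leq F(\gamma)+C\epsilon$, so $L\leq2F(\gamma)$ once $C\epsilon\leq\delta/2$. Also $|\int_\gamma\mu|\leq\|\mu\|_{C^0}L\leq\|\mu\|_{C^0}L^2/\delta$.

Suppose that $\gamma$ lies in $M_4$. Every $1$-form $\nu$ satisfies
\[
\Big|\int_\gamma\nu\Big|\leq C\|\nu\|_{C^1(M_5)}\,L^2 .
\]
For a short loop, subtract a constant form in a chart; for a loop whose length is bounded below, use the linear bound. Apply this to $\mu$, and also to $\nu=\langle Y,\cdot\rangle$. The latter gives
\[
\|\dot\gamma-\epsilon Y\|_{L^2}^2=L^2+\epsilon^2\|Y\|_{L^2}^2-2\epsilon\int_\gamma\nu\geq(1-C\epsilon)\big(L^2+\epsilon^2\|Y\|_{L^2}^2\big).
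\]
With \eqref{e:XY} we get $F(\gamma)\geq(\sqrt{1-C\epsilon}-C\epsilon)(L^2+\epsilon^2\|Y\|_{L^2}^2)^{1/2}\geq L/2$.
\end{proof}

\subsection{The energy estimate}
Consider a solution $u:[\sigma_0,\sigma_1]\times S^1\to M$ of Floer's equation for $(\omega',H)$,
\[
\partial_\sigma u+J(\partial_tu-X_t)=0 .
\]
Write $u_\sigma=u(\sigma,\cdot)$, $\mathcal H(\gamma)=\int_0^1H_t(\gamma(t))\,dt$ and $E(u)=\int|\partial_\sigma u|^2=\int F(u_\sigma)^2d\sigma$.

\begin{theorem}[Energy estimate]\label{t:energy}
There is $\epsilon_0>0$ such that for all $\epsilon\leq\epsilon_0$, all $\epsilon$-slow $H$, all $\omega,\omega'\in\PP$ and all $u$ as above,
\[
\int u^*\omega\ \geq\ \frac{c_0}{2}E(u)-1+\mathcal H(u_{\sigma_1})-\mathcal H(u_{\sigma_0}).
\]
\end{theorem}

\begin{proof}
Since $\partial_tu=X_t+J\partial_\sigma u$, we have
\begin{equation}\label{e:identity}
\int u^*\omega\geq c_0E(u)+\mathcal H(u_{\sigma_1})-\mathcal H(u_{\sigma_0})+\int(\omega-\omega')(\partial_\sigma u,X_t).
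\end{equation}
The last integrand vanishes outside $u^{-1}(M_1)$. To bound it we use $f$ as a Lyapunov function. Choose a non-decreasing $\chi:\R\to\R$ with $\chi'=1$ on $(-\infty,2]$ and $\chi'=0$ on $[3,\infty)$. Then $G=\chi\circ f$ is bounded, and $\mu=dG\circ J$ is supported in $M_3$.

We have $df(JY)=-\omega'(Y,JY)\leq-c_0|Y|^2$. By \eqref{e:XY}, it follows that $df(JX_t)\leq-\frac12c_0\epsilon|Y|^2$ on $M_4$ for small $\epsilon$. Using $\partial_\sigma u=JX_t-J\partial_tu$ and Lemma \ref{l:loop},
\begin{align*}
\frac{d}{d\sigma}\int_0^1G(u_\sigma)\,dt&=\int_0^1\chi'(f)\,df(JX_t)\,dt-\int_{u_\sigma}\mu\\
&\leq-\frac{c_0\epsilon}{2}\int_0^1\chi'(f)|Y|^2dt+C\,F(u_\sigma)^2 .
\end{align*}
Integrate in $\sigma$. On $M_1$ we have $\chi'(f)=1$ and $|X_t|\leq2\epsilon|Y|$, so
\[
\int_{u^{-1}(M_1)}|X_t|^2\leq C\epsilon\,(1+E(u)).
\]
By Cauchy--Schwarz, the last term of \eqref{e:identity} is at most $C\sqrt\epsilon\,(1+E(u))$ in absolute value. Take $\epsilon_0$ with $C\sqrt{\epsilon_0}\leq\min(c_0/2,1)$.
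\end{proof}

The corresponding error in \cite[Theorem 4.8]{BR} is small only when $\omega-\omega'$ is small. Here the factor $\sqrt\epsilon$ makes it small, uniformly in the slope of $H$.

\subsection{Continuation maps and products}\label{ss:operations}
Assume now that $\PP$ contains a weakly monotone form. We use the standard transversality, gluing and orientation theory of \cite{HS,FHS}, which allows tame structures \cite[Remark 5.3]{FHS}. We keep $J$ independent of the domain and perturb it slightly in $M_1$ to make it generic; it is still tamed by $\PP$. Then no $J$-sphere has negative Chern number, and bubbling is excluded as in \cite{HS}. This is a property of $J$ alone.

A \textit{pair} is a form $\omega'\in\PP$ together with a Hamiltonian $H$ which is regular for $(\omega',J)$ and $\epsilon$-slow for some $\epsilon\leq\epsilon_0$. Pairs exist for each $\omega'$ and each positive slope which is not a Reeb period. Indeed, take $\epsilon f$ on $M_5$, with $\epsilon$ so small that its only $1$-periodic orbits are its critical points. Extend it radially, and make the other orbits non-degenerate by a perturbation outside $M_4$. Regularity then needs only a $C^2$-small perturbation vanishing to second order along the orbits \cite[Theorem 5.1]{FHS}. This preserves slowness because $f$ is Morse.

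All operations and chain homotopies count solutions of
\[
(du-\mathcal X)^{0,1}=0,\qquad u:S\to M,
\]
where $\mathcal X$ is a $1$-form on the surface $S$ with values in vector fields, and $(S,\mathcal X)$ may vary in a one-parameter family with a stretching neck. We require the following.
\begin{itemize}
\item On each end and each neck, $\mathcal X=X_t\otimes dt$ for some pair. Different ends may use different forms $\omega'$.
\item Outside a compact subset of $M$, $\mathcal X$ is the Reeb field tensored with a $1$-form $\vartheta$ on $S$ with $d\vartheta\leq0$.
\item The rest $S'$ of $S$ is compact, and $(S',\mathcal X|_{S'})$ ranges in a compact family.
\end{itemize}
On $S'$ the vector fields need not be Hamiltonian, and we choose them generically. The second condition gives the maximum principle \cite{R2}, so the solutions stay in a compact set.

Let $E(u)=\frac12\int_S|du-\mathcal X|^2$. In conformal coordinates on $S'$ put $\xi=\partial_\sigma u-\mathcal X(\partial_\sigma)$, so that $\partial_tu=J\xi+\mathcal X(\partial_t)$. For $\omega\in\PP$ this gives $\omega(\partial_\sigma u,\partial_tu)\geq\frac{c_0}{2}|\xi|^2-\mathrm{const}$. Adding Theorem \ref{t:energy} for the finitely many ends and necks, we get
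\begin{equation}\label{e:coercive}
E(u)\leq\frac{2}{c_0}\int u^*\omega+C'\qquad\text{for all }\omega\in\PP,
\end{equation}
where $C'$ depends on the data, but not on $u$ or on the lengths of the necks.

\begin{proposition}\label{p:compare}
Let $U\subset V$ be a non-empty set whose points have the form $[\omega]+\lambda c_1$, with $\omega\in\PP$ and $\lambda\in\R$. Then all the above counts, with weights $z^{[u]}$, lie in $\OO_U$. For a homomorphism $\OO_U\to k$ to a field, the algebra
\[
\cA(\omega';k)=\varinjlim_H H^*\big(CF^*(\omega',H)\otimes_{\OO_U}k\big),
\]
filtered by the images of the groups of given slope, is independent of $\omega'\in\PP$ up to filtered isomorphism. If $\OO_U\to k$ factors through $\OO_p$ for some $p\in U\cap([\omega']+\R c_1)$, it is $SH^*(M,\omega';k)$.
\end{proposition}

\begin{proof}
Let $p=[\omega]+\lambda c_1\in U$. For solutions with fixed index and asymptotics, a bound on $p([u])$ bounds $\int u^*\omega$ by \eqref{e:class}, hence $E(u)$ by \eqref{e:coercive}. By Gromov--Floer compactness, the counts converge at $p$, and the one-dimensional moduli spaces in each class $[u]$ have their usual compactifications. So the usual identities hold over $\OO_U$.

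In particular there is a continuation map from any pair to any pair of equal or larger slope. The set of allowed $\mathcal X$ with given ends is convex. Hence, up to chain homotopy over $\OO_U$, these maps are independent of choices, are closed under composition, are the identity from a pair to itself, and intertwine products and $c^*$. Between pairs of equal slope they are therefore homotopy equivalences. Tensoring with $k$ and passing to the limit gives the filtered isomorphism. The last claim is the definition of $SH^*(M,\omega';k)$, computed with slow Hamiltonians.
\end{proof}

\section{Invariance of symplectic cohomology}\label{s:inv}

\subsection{Affine deformations: proof of Theorem \ref{t:affine}}
By Lemmas \ref{l:normal} and \ref{l:cotame}, Section \ref{s:floer} applies to $\PP=\{\omega_s:s\in[0,1]\}$. Use slow Hamiltonians for $\omega_0$. By \eqref{e:coercive}, these data converge for every twist $\tau(\omega_s-\omega_0)$. Apply Proposition \ref{p:compare} with $\Gamma=H_2(M;\Z)/\text{torsion}$, $U=\{[\omega_s]\}$ and the homomorphism $\mathrm{ev}_{[\omega_s]}$. By \eqref{e:class}, $\cA(\omega_0;\Lambda)$ is the twisted group, while $\cA(\omega_s;\Lambda)=SH^*(M,\omega_s)$. \qed

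\subsection{Arbitrary deformations: proof of Theorem \ref{t:universal}}
Put the deformation in the form of Lemma \ref{l:normal}. As taming is open, there are $0=s_0<\dots<s_m=1$ and admissible $J_i$ tamed by $\omega_s$ for all $s\in I_i=[s_{i-1},s_i]$. Take a finite-dimensional space of closed forms supported in the interior of $M_1$ which represents all of $V_c$, and let $B$ be a small closed ball about $0$ in it. Then
\[
\PP_i=\{\omega_s+\beta: s\in I_i,\ \beta\in B\}
\]
still tames $J_i$. Since $V\subset V_c+\R c_1$, Proposition \ref{p:compare} applies to $\PP_i$ and an open neighbourhood of $\{p_s:s\in I_i\}$ in $V$. Let $U_i$ be the convex hull of this neighbourhood. We obtain an algebra $\cA_i$ over $\FF_{U_i}$ with filtered isomorphisms
\begin{equation}\label{e:local}
\cA_i\otimes\bF_{p_s}\cong SH^*(M,\omega_s;\bF_{p_s})\qquad(s\in I_i).
\end{equation}
Index the filtration by a fixed sequence of slopes, each more than twice the previous one. These are then filtered algebras in the sense of Appendix \ref{a:moduli}. By \eqref{e:local}, their filtration steps all have the same graded dimensions.

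Lemma \ref{l:moduli} assigns to $\cA_i$ a family of \textit{moduli} $\phi_\nu(\cA_i)\in\FF_{U_i}$. By \eqref{e:local} at $s=s_i$, we have $\phi_\nu(\cA_i)=\phi_\nu(\cA_{i+1})$ in $\FF_{p_{s_i}}$, and so in its subfield $\FF_{U_i\cap U_{i+1}}$. Theorem \ref{t:tube} now gives elements $\phi_\nu\in\FF_P$ such that
\[
\phi_\nu\big(SH^*(M,\omega_s;\bF_{p_s})\big)=\phi_\nu\qquad\text{for all }\nu\text{ and }s.
\]
By Lemma \ref{l:moduli}(3) at $s=0$, there is a filtered algebra $\cS$ over $\bF_P$ with these moduli. An embedding $\bF_P\to\bF_{p_s}$ as in the statement fixes every $\phi_\nu$. So Lemma \ref{l:moduli}(2) gives the required isomorphism. \qed

\subsection{Non-resonant times: proof of Theorem \ref{t:main}}
After reparametrising, $s=1$. Take $\Gamma$ and $\lambda$ as in \eqref{e:gamma}, with $p_1$ generic. The subspace $V_c$ is rational and contains $[\omega_1]$, so $V\subset V_c+\R c_1$. Let $\cS$ be given by Theorem \ref{t:universal}. We have $\bF_P\subset\bF\subset\bF_{p_0}$, so $\cS\otimes\bF$ is an algebra as required in Definition \ref{d:cont}.

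Let $\cS'$ and $j$ be any choices in that definition. Then $\cS'$ and $\cS\otimes\bF$ become isomorphic over $\bF_{p_0}$. The fields $\bF_{p_0}$ and $\bL$ have a common extension over $\bF$, and $\cS'\otimes_j\bL$ and $\cS\otimes_j\bL$ become isomorphic over it. By Lemma \ref{l:null} they are isomorphic over $\bL$.

As $p_1$ is generic, $\mathrm{ev}_{p_1}$ embeds $\FF_{p_1}$ in $\Lambda$. Take $\bF_{p_1}$ to be its algebraic closure in $\bL$. This field contains $j(\bF_P)$, so Theorem \ref{t:universal} at $s=1$ gives
\[
\cS'\otimes_j\bL\cong\cS\otimes_j\bL\cong SH^*(M,\omega_1;\bF_{p_1})\otimes\bL\cong SH^*(M,\omega_1)\otimes_\Lambda\bL .
\]

Finally, take any convergent Floer data for $\omega_0$. By \eqref{e:class}, their counts lie in $\OO_{\{p_0,p_1\}}$. The identities between the operations on cohomology hold over $\FF_{p_0}$, and therefore over its subfield $\FF$. So these data define an algebra over $\FF$. Its extension to $\bF$ is a valid $\cS'$, and its extension along $\mathrm{ev}_{p_1}$ is the usual twisted group. The last claim follows. \qed

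\subsection{Proof of Corollary \ref{c:app}}
In (1), the energy is bounded in terms of the asymptotics, so all counts are finite. In (2), the twist is trivial. In both cases all Floer data converge, and Theorem \ref{t:main} applies. In (3), the two ends define the same lattice $\Gamma$ in \eqref{e:gamma}. Choose $\lambda$ so that $p_0$ and $p_1$ are both generic. Then both groups, tensored with $\bL$, are extensions of scalars of $\cS$. \qed

\section{The twisted cotangent bundle of the sphere}\label{s:sphere}

We prove Proposition \ref{p:counter}. Let $\theta$ be the canonical $1$-form on $\pi:T^*S^2\to S^2$, let $\mu$ be the round area form, and let $\psi$ be the connection form on the unit circle bundle, with $d\psi=-\pi^*\mu$. By \cite[Section 6.5]{BR},
\[
\omega_s=d\theta-(1-s)\pi^*\mu,\qquad\alpha_s=\theta+(1-s)\psi
\]
is a deformation of convex domains on $D^*S^2$. It is affine, $c_1=0$, and the zero section has area zero only at $s=1$. So $s=1$ is the only resonant time. By Viterbo's theorem \cite{V},
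\[
SH^*(M,\omega_1)\cong H_{2-*}(\mathcal LS^2;\Lambda)\neq0,
\]
where $\mathcal LS^2$ is the free loop space. By Theorem \ref{t:affine}, slow data give a non-zero twisted group.

The other data come from the proof of \cite[Lemma 6.13]{BR}. The completion for $\omega_0$ is $T^*S^2$. Its radial coordinate is a multiple of the smooth function $h(q,p)=\sqrt{|p|^2+1}$, which generates a circle action of period $2\pi$, free away from the zero section. For an integer $l\geq0$, the $1$-periodic orbits of $(1+2\pi l)h$ are the points of the zero section. Perturbing by a perfect Morse function leaves two orbits, of degrees $-2l$ and $2-2l$.

Use the cofinal sequence $l=4,16,64,\dots$, with continuation maps and products going from each term to the next. The differential has no rigid solutions, since all degrees are even. Neither has $c^*$, since all degrees are negative. Neither have the continuation maps or products, since the inputs have total degree at least $-4l$ and the outputs have degree at most $2-8l<-4l$. So these data converge vacuously for every twist, also in the sense of \cite[Definition 4.2]{BR}, and the twisted direct limit is zero. \qed

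\appendix
\section{A tube theorem for Novikov series}\label{a:tube}

The following is a formal analogue, for meromorphic functions, of Bochner's tube theorem. The use of linear recurrences is modelled on the classical proof of Levi's extension theorem; see \cite{Lu} for extension theorems in rigid geometry.

\begin{theorem}\label{t:tube}
Let $U_1,\dots,U_m\subset V$ be open convex sets with $U_i\cap U_{i+1}\neq\emptyset$. Let $\phi_i\in\FF_{U_i}$ satisfy $\phi_i=\phi_{i+1}$ in $\FF_{U_i\cap U_{i+1}}$. For every non-empty compact $P\subset\bigcup U_i$ there is $\phi\in\FF_P$ such that $\phi=\phi_i$ in $\FF_p$ whenever $p\in P\cap U_i$.
\end{theorem}

\begin{proof}
We may assume $\Gamma\neq0$.

\textit{Step 1: expansions.} Let $\phi=a/b\in\FF_U$, with $U$ open and convex. As $p$ ranges over a compact polytope in $U$, only finitely many exponents $A$ of $b$ ever minimise $p(A)$, because $b$ converges at the vertices. Shrink $U$ to a relatively compact convex open subset. The minimiser is then unique and locally constant off finitely many hyperplanes $\{p(A)=p(A')\}$, which we call \textit{walls}. Near a point $p$ off the walls, the geometric series inverts $b$. So $\phi$ equals a series $\phi_p$ converging near $p$, its \textit{expansion}, which is locally constant in $p$. Generic points lie on no wall.

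\textit{Step 2: recurrences.} Let $v\in\operatorname{Hom}(\Gamma,\Z)$ be primitive. Put $\Gamma'=\ker v$, and $w=z^A$ for some $A$ with $v(A)=1$. Let $\pi:V\to\operatorname{Hom}(\Gamma',\R)$ be the restriction map, whose fibres are parallel to $v$, and write $\OO'$ for the rings attached to $\Gamma'$. A series converging on $B\subset V$ has the form $\sum_{k\in\Z}c_kw^k$ with $c_k\in\OO'_{\pi(B)}$.

Call a two-sided series in $w$ over an integral domain \textit{recurrent} if it is annihilated by a non-zero polynomial in $w$. Sums of recurrent series are recurrent. Enlarging the domain does not affect the notion, since it asks for a non-zero solution of a linear system in finitely many unknowns.

We claim that if $x,x'\in U$ are off the walls and $\pi(x)=\pi(x')=y$, then $\phi_x-\phi_{x'}$ is recurrent over $\OO'_y$. The coefficients converge near $y$, so after a small translation of both points we may assume that $y$ is generic. Then $\OO'_y$ is a complete non-archimedean field, and $\OO_{[x,x']}$ is the ring of Laurent series over it which converge on a closed annulus. Every non-zero element of this ring is a polynomial times a unit \cite{La}. (If $\Gamma'=0$, the ring is $\K[w^{\pm1}]$ or a field.) Write $b=qe$ in this way. Then $q\phi_x=ae^{-1}=q\phi_{x'}$, which proves the claim.

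\textit{Step 3: cutting a corner.} Call two expansions at generic points \textit{linked} if they are expansions of a single element of $\FF_U$, for some open convex $U$ containing both points. We claim that this relation is transitive.

Let $\phi\in\FF_U$ and $\phi'\in\FF_{U'}$ have the same expansion at a generic $o\in U\cap U'$, and let $p\in U$, $p'\in U'$ be generic. Shrink $U$ and $U'$ as in Step 1, keeping these points. Choose open balls $B\subset U$ and $B'\subset U'$ of equal radius about $p$ and $p'$, missing the walls. Choose a primitive $v$, contained in no wall, such that $p+\R v$ meets $B'$. Then $p'+\R v$ meets $B$, so $N=\pi(B)\cap\pi(B')$ contains both $\pi(p)$ and $\pi(p')$.

Each fibre of $\pi$ meets the walls in a finite set. So for $y\in\pi(U)\cap\pi(U')$ we can pick $x\in U$ and $x'\in U'$ over $y$ and off the walls. Call $y$ \textit{good} if $\phi_x-\phi'_{x'}$ is recurrent over $\OO'_y$. By Step 2 this does not depend on $x$ and $x'$. It is a locally constant property, since the same two series serve for all nearby $y$. The set $\pi(U)\cap\pi(U')$ is convex and $\pi(o)$ is good, so all its points are good.

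Taking $y=\pi(p)$ shows that $\phi_p-\phi'_{p'}$ is recurrent. Its coefficients lie in $\OO'_N$, so there is a non-zero $q\in\OO'_N[w]$ with
\[
q\phi_p=q\phi'_{p'}=:a .
\]
Both $a$ and $q$ converge on $(B\cup B')\cap\pi^{-1}(N)$, hence on its convex hull. So $a/q$ links $\phi_p$ and $\phi'_{p'}$.

\textit{Step 4: the domain of continuation is convex.} By Step 3, all expansions of the $\phi_i$ at generic points are linked to one another. Let $\mathcal U$ be the set of all $(U,\phi)$, with $U$ open and convex, such that the expansions of $\phi\in\FF_U$ are linked to these. Two members of $\mathcal U$ agree on their overlap, since linked expansions at the same point are equal. Let $\Omega$ be the union of their domains.

Suppose that $x$ is interior to a segment with ends in $\Omega$. A line through a generic point has only countably many non-generic points. So, tilting the segment about $x$, we may assume that its ends are generic. The fraction linking the expansions at these ends belongs to $\mathcal U$, so $x\in\Omega$. Thus $\Omega$ is convex.

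\textit{Step 5: a global denominator.} Choose a compact rational polytope $Q$ with $P\subset Q\subset\Omega$. Subdivide it into finitely many rational polytopes $Q_j$, each inside the domain of a member $a_j/b_j$ of $\mathcal U$. Let $\mathbb L=\K((T))$, and let $\mathbb L\langle Q\rangle$ be the ring of series $\sum c_Az^A$ over $\mathbb L$ with $\operatorname{val}(c_A)+p(A)\to\infty$ for all $p\in Q$. This is an affinoid algebra and an integral domain, and the $Q_j$ define a finite cover by affinoid subdomains, with overlaps given by $Q_j\cap Q_k$ \cite[Section 3.1]{EKL}.

The non-zero ideals $\{q\in\mathbb L\langle Q_j\rangle:qa_j\in(b_j)\}$ depend only on the fractions and commute with restriction, which is flat. So they glue to a coherent ideal sheaf. By Kiehl's theorem, a coherent sheaf on an affinoid is generated by its global sections \cite[Section 9.4.3]{BGR}. Hence there is a non-zero $q\in\mathbb L\langle Q\rangle$ with $qa_j=g_jb_j$ for some $g_j\in\mathbb L\langle Q_j\rangle$. The $g_j$ agree on overlaps and $Q$ is connected, so they are all one series $g\in\mathbb L\langle Q\rangle$.

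The coefficients $q_l,g_l$ of $T^l$ in $q,g$ lie in $\OO_Q$. Since $a_j$ and $b_j$ do not involve $T$, we have $q_la_j=g_lb_j$. Choose $l$ with $q_l\neq0$ and put $\phi=g_l/q_l$.
\end{proof}

\section{Moduli of filtered algebras}\label{a:moduli}

We use a version of the classical field of moduli. All fields contain $\K$. A \textit{filtered algebra} is an algebra $\cA$, in the sense of Section \ref{s:def}, which is an increasing union of finite-dimensional graded subspaces $\cA^{(l)}$, $l\geq0$, with $\operatorname{im}c^*\subset\cA^{(0)}$ and $\cA^{(l)}\cdot\cA^{(l)}\subset\cA^{(l+1)}$. Here ``graded'' refers to both the degree and the free homotopy class. Fix the graded dimensions of the $\cA^{(l)}$.

\begin{lemma}\label{l:moduli}
To each such $\cA$ over a field $k$ one can assign a family of elements $\phi_\nu(\cA)\in k$, its moduli, with the following properties.
\begin{enumerate}
\item They are preserved by filtered isomorphisms and by extension of scalars.
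\item If $k$ is algebraically closed, they determine $\cA$ up to filtered isomorphism.
\item If $k$ is algebraically closed and they lie in an algebraically closed subfield $k_0$, then $\cA\cong\cS\otimes_{k_0}k$ for a filtered algebra $\cS$ over $k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a graded basis adapted to the filtration, the structure constants of $c^*$ and of $\cA^{(l-1)}\otimes\cA^{(l-1)}\to\cA^{(l)}$ form a point $x_l$ of an affine space $E_l$ defined over $\K$. The changes of adapted basis of $\cA^{(l)}$ form a connected group $G_l$ of block triangular matrices acting on $E_l$. There are compatible truncations $E_{l+1}\to E_l$ and $G_{l+1}\to G_l$, and the latter is onto over every field.

Let $I_l\subset k[E_l]$ be the kernel of the pull-back along the orbit map $g\mapsto gx_l$. It is independent of the basis and commutes with extension of scalars. Enumerate the monomials once and for all. The subspace $I_l$ then has a unique reduced echelon basis. For $\nu=(l,\mathfrak m,\mathfrak m')$, let $\phi_\nu(\cA)$ be the coefficient of the monomial $\mathfrak m'$ in the basis element with leading monomial $\mathfrak m$, or $0$ if there is no such element. This gives (1).

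For (2), suppose that $\cA$ and $\cA'$ have the same moduli. The orbits of $x_l$ and $x'_l$ have the same irreducible closure and are open in it, so they coincide. The sets $\Theta_l=\{g\in G_l:gx_l=x_l'\}$ are thus non-empty cosets of closed subgroups. So are their images under truncation, since homomorphisms of algebraic groups have closed image. By the descending chain condition, the images of $\Theta_{l'}$ in $\Theta_l$ stabilise as $l'\to\infty$. Hence $\varprojlim\Theta_l$ is non-empty, and any element is an isomorphism.

For (3), the closure of the orbit $O_l$ of $x_l$ is defined over $k_0$. Its $k_0$-points are dense, so $O_l(k_0)\neq\emptyset$. By the Nullstellensatz, $O_l(k_0)$ is a single $G_l(k_0)$-orbit. Therefore $O_{l+1}(k_0)\to O_l(k_0)$ is onto. A compatible sequence of $k_0$-points defines $\cS$, and $\cS\otimes k\cong\cA$ by (2).
\end{proof}

\begin{lemma}\label{l:null}
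Let $k$ be uncountable and algebraically closed. If two algebras of countable dimension over $k$ become isomorphic over an extension field, then they are isomorphic over $k$.
\end{lemma}

\begin{proof}
The matrix entries of an isomorphism and of its inverse generate a commutative $k$-algebra of countable dimension. Its quotient by a maximal ideal is a field of countable dimension over $k$. This field is $k$, because for transcendental $x$ the elements $1/(x-c)$, $c\in k$, are linearly independent. Applying the quotient map to the entries gives an isomorphism over $k$.
\end{proof}

\end{document}
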